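\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\defeg}{\overset{\mathrm{def}}{=}}

\title{\textbf{Quenched rate of growth of a transient cookie random walk with infinite stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a cookie random walk $(X_n)$ on $\Z$ whose stacks are i.i.d., possibly infinite, and may contain cookies of both signs. For stacks of bounded height and mean total drift $\delta\in(1,2]$, the annealed rate of growth is known to be $n^{\delta/2}$, or $n/\log n$ if $\delta=2$. We give an explicit rate $a_n$ for stacks with integrable total absolute drift. Throughout the transient zero speed regime, and for almost every environment, $X_{\lfloor nt\rfloor}/a_n$ converges in law to a Mittag-Leffler process. We use one summability condition, which is shown to be necessary and which always holds for positive cookies, for bounded stacks and for uniformly elliptic stacks. We also obtain integral tests for transience and for positive speed.
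\end{abstract}

{\small\noindent\textbf{A.M.S. Classification.} 60K35, 60K37, 60J80, 60F17}

\section{Introduction}

Let $\omega=(\omega_x(i),\,x\in\Z,\,i\ge1)$ be a family of numbers in $[0,1]$. We view $\omega_x$ as a stack of cookies placed at site $x$. The cookie random walk $(X_n)$ starts from $0$ and, on its $i$-th visit to $x$, jumps to $x+1$ with probability $\omega_x(i)$ and to $x-1$ otherwise. The model is due to Zerner \cite{Z}, following Benjamini and Wilson \cite{BW}. We take the stacks i.i.d.\ under a probability $\PP$. We write $P_\omega$ for the quenched law of the walk and $\P=\EE P_\omega$ for the annealed law. Set
\[
d_i\defeg2\omega_0(i)-1,\qquad D\defeg\sum_{i\ge1}|d_i|,\qquad\delta\defeg\sum_{i\ge1}\EE[d_i].
\]
Throughout the paper we assume that $\delta$ is well defined and that the environment is weakly elliptic:
\begin{gather}
\EE[D]<\infty,\tag{H1}\\
\PP\{\omega_0(i)>0\text{ for all }i\}>0\quad\text{and}\quad\PP\{\omega_0(i)<1\text{ for all }i\}>0.\tag{H2}
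\end{gather}

The walk is well understood when the stacks have bounded height, \emph{i.e.} when $d_i=0$ for all $i$ larger than some constant. In that case:
\begin{itemize}
\item it is transient towards $+\infty$ if and only if $\delta>1$ \cite{Z,KZ1};
\item its speed is positive if and only if $\delta>2$ \cite{BS1,KZ1};
\item under $\P$, $X_n/n^{\delta/2}$ converges to a Mittag-Leffler law if $1<\delta<2$, and $X_n(\log n)/n$ converges to a positive constant if $\delta=2$.
\end{itemize}
The last result was proved by Basdevant and Singh \cite{BS2} for deterministic positive cookies (their $\alpha$ is $\delta-1$). Kosygina and Mountford \cite{KM} extended it to random cookies of both signs, and functional versions are in \cite{KZ2}. For unbounded stacks, annealed limit laws were obtained by Kosygina and Peterson \cite{KP} when each stack is generated by a finite Markov chain, and by Chakhtoun \cite{C} under a tail condition on the height of the stacks. Zerner's transience criterion allows infinitely many positive cookies. Letterhos \cite{L} studied recurrence for deterministic infinite stacks of both signs, and found transient examples with $\delta=1$. To our knowledge, the rate of growth was not known for general infinite stacks, even positive deterministic ones, and no quenched limit law was known in this regime for random stacks, even bounded ones.

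We shall see that the growth of the walk is governed by the function
\begin{equation}\label{defV}
V(x)\defeg\prod_{i\ge1}\Big(1+\frac xi\Big)^{\EE[d_i]}\underset{x\to\infty}{\sim}x^\delta\exp\Big(-\sum_{i\ge1}\EE[d_i]\log(i\wedge x)\Big),
\end{equation}
which is regularly varying with index $\delta$, through the sequence
\[
a_n\defeg n\Big/\sum_{1\le k\le\sqrt n}\frac{k}{V(k)}.
\]
When $\delta<2$, we have $a_n\sim(2-\delta)V(\sqrt n)$.

Cookies of strength close to $0$ can create traps, so one more condition is needed. Toss independent coins with success probabilities $\omega_0(1),\omega_0(2),\dots$, and let $\Phi(k)$ be one plus the number of failures before the $k$-th success. The condition is
\begin{equation}
\sum_{k\ge1}\frac{J(k)}{V(k)}<\infty,\qquad\text{where}\quad J(k)\defeg\E\big[V(\Phi(k))\ind{\Phi(k)>3k}\big].\tag{H3}
\end{equation}
It holds for bounded stacks, and whenever the cookie strengths are bounded away from $0$ (Lemma \ref{suff}).

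For $\nu\in(0,1]$, let $\mathcal S_\nu$ be the subordinator with Laplace exponent $\theta^\nu$. Its inverse $\mathcal M_\nu(t)\defeg\inf\{s,\ \mathcal S_\nu(s)>t\}$ is the Mittag-Leffler process. In particular $\mathcal M_1(t)=t$. The walk cannot be transient towards $+\infty$ when $\delta<1$ (Remark \ref{remdelta}), so we may assume $\delta\ge1$.

\begin{theo}\label{main}
Assume $\delta\ge1$ and \textup{(H3)}.
\begin{enumerate}
\item If $\sum1/V(k)=\infty$, then $\P\{X_n\to+\infty\}=0$. If $\sum1/V(k)<\infty$, then almost surely $X_n\to+\infty$ and $X_n/n$ converges to a constant, which is positive if and only if $\sum k/V(k)<\infty$.
\item Suppose that the walk is transient with zero speed, \emph{i.e.} $\sum1/V(k)<\infty=\sum k/V(k)$. There is a deterministic $c>0$ such that, for $\PP$-almost every $\omega$, under $P_\omega$,
\[
\Big(\frac{X_{\lfloor nt\rfloor}}{a_n},\,t\ge0\Big)\underset{n\to\infty}{\overset{\mathrm{law}}{\longrightarrow}}\big(c\,\mathcal M_{\delta/2}(t),\,t\ge0\big)
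\]
for the topology of locally uniform convergence. One may replace $X_j$ by $\sup_{i\le j}X_i$ or by $\inf_{i\ge j}X_i$.
\end{enumerate}
\end{theo}

The annealed convergence follows by integration. The next result shows that (H3) is exactly the right hypothesis.

\begin{theo}\label{converse}
Suppose that the walk is transient towards $+\infty$, which is always the case if $\delta>1$, and that $\sum k/V(k)=\infty$. If \textup{(H3)} fails, then $X_n/a_n\to0$ in $\P$-probability.
\end{theo}

For positive cookies (H3) is automatic. By (\ref{defV}), $V(x)/x^\delta$ then has a finite limit, which is positive exactly when $\sum\EE[d_i]\log i<\infty$. This gives a complete answer for Zerner's model with i.i.d.\ stacks.

\begin{coro}
Suppose that $\omega_0(i)\ge\frac12$ for all $i$ and that $\delta>1$. The speed is positive if and only if $\delta>2$. For $\delta\le2$, the limit law of Theorem \ref{main} holds. If $\sum_i\EE[d_i]\log i<\infty$, then $a_n$ is equivalent to a positive multiple of $n^{\delta/2}$ (of $n/\log n$ if $\delta=2$). Otherwise, $a_n$ is of strictly smaller order.
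\end{coro}

As an example, take a deterministic stack with $d_i=-\beta/(i\log^2i)$ for large $i$, so that $V(x)\sim Cx^\delta(\log x)^\beta$.
\begin{itemize}
\item If $1<\delta<2$, the rate of growth is $n^{\delta/2}(\log n)^\beta$.
\item If $\delta=1$, the walk is transient if and only if $\beta>1$, and the rate is then $\sqrt n(\log n)^\beta$.
\item If $\delta=2$, the rate is $n(\log n)^{\beta-1}$ for $\beta<1$ and $n/\log\log n$ for $\beta=1$. The speed is positive for $\beta>1$.
\end{itemize}
For an example where (H3) fails, let the stack consist, with equal probabilities, of twelve cookies of strength $\frac34$ or of $R$ cookies of strength $0$, where $\EE[R]=3$ and $\PP\{R>x\}\asymp x^{-5/4}$. Then $V(x)\asymp x^{3/2}$ and $J(1)=\infty$, so $X_n/n^{3/4}\to0$ in probability although $\delta=\frac32$.

Theorem \ref{main} contrasts with the case of a random walk in random environment. There, the annealed Mittag-Leffler limit of Kesten, Kozlov and Spitzer \cite{KKS} has no quenched counterpart \cite{PZ}. Let us also point out what is not done here. We do not study the fluctuations around the first order term for $\delta\ge2$, whose annealed law is known for bounded stacks \cite{KZ1,KM,KZ2}. Moreover, (H1) excludes those stacks of \cite{KP,L} for which $D=\infty$.

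We use the reduction to a branching-like process from \cite{KKS,BS1}, and we borrow from \cite{BS2} the idea of a martingale built on a Bessel function. Our Lyapunov functions are of a kind familiar in Lamperti's problem \cite{DKW,HMW}. Taking variances along geometric subsequences goes back to Bolthausen and Sznitman \cite{BoS}. The new point is a test function, adapted to $V$, that can be used directly in a fixed environment. The error due to the environment is then an annealed martingale, and (H1) and (H3) are just enough to make its variance summable over scales.

Section 2 introduces the branching-like process $Z$, and Section 3 describes its excursions. Section 4 gives the quenched limit law of its total progeny. Two technical lemmas are postponed to Section 5, and the theorems are proved in Section 6.

\section{The process $Z$}

Under $P_\omega$, let $(\xi_x(i))$ be independent Bernoulli variables with means $\omega_x(i)$. We let the walk jump to the right on its $i$-th visit to $x$ exactly when $\xi_x(i)=1$. By (H1), each sequence $\xi_x$ contains infinitely many successes and failures. Let $\Phi_x(k)$ be one plus the number of failures before the $k$-th success in $\xi_x$, so that $\Phi=\Phi_0$. These maps are nondecreasing. They are independent under $P_\omega$ and i.i.d.\ under $\P$. We set
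\[
Q_xf(k)\defeg E_\omega[f(\Phi_x(k))],\qquad Qf\defeg\EE[Q_0f],\qquad\Delta f\defeg Qf-f.
\]
Let $Z$ be the Markov chain on $\{1,2,\dots\}$ with kernel $Q$. Its law when started from $k$ is denoted $\P_k$. By (H2), $Q(k,1)>0$ for all $k$, and $Q(1,\cdot)$ has unbounded support. The states accessible from $1$ thus form an infinite, irreducible, aperiodic class, and recurrence always refers to this class.

For $n\in\Z$, put $Y^n_n=1$ and $Y^n_x=\Phi_x(Y^n_{x+1})$ for $x<n$. Then $(Y^n_{n-j},\,j\ge0)$ has the law of $Z$ under $\P_1$. By monotonicity, $Y^n_x$ increases with $n$ to a limit $Y_x$, which depends only on the coins at sites $\ge x$. Let $T_n$ be the hitting time of $n$ by the walk. The following link between the two processes is classical (see \cite{BS1,KZ1}). We include the short proof, since our stacks are unbounded.

\begin{prop}\label{link}
If $Z$ is not positive recurrent, then $\P\{X_n\to+\infty\}=0$. If $Z$ is positive recurrent with invariant law $\pi$, then $(Y_x)$ is stationary and ergodic under $\P$, with marginal $\pi$, and $Y_x=\Phi_x(Y_{x+1})$. In that case $X_n\to+\infty$ almost surely and, for $x\ge0$, the walk jumps exactly $Y_x-1$ times from $x$ to $x-1$.
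\end{prop}

\begin{proof}
Suppose $T_n<\infty$ and $0\le x<n$. Before $T_n$, the walk jumps from $x$ to $x+1$ once more than from $x+1$ to $x$, and its last jump from $x$ is to the right. By downward induction, it jumps $Y_x^n-1$ times from $x$ to $x-1$ before $T_n$. If $Z$ is not positive recurrent, then $Y_0=\infty$ almost surely, which gives the first claim.

In the positive recurrent case, $Y_x$ has law $\pi$, and $(Y_x)$ is a factor of the i.i.d.\ sequence $(\omega_x,\xi_x)$. Suppose that there is a first time at which the walk makes, from some site $x$, its $Y_x$-th jump to the left. As $Y_x=\Phi_x(Y_{x+1})$, it has by then jumped at least $Y_{x+1}$ times from $x$ to $x+1$, and it has come back each time. This contradicts minimality. So every edge is crossed finitely often, and the walk never passes below a site $x\le0$ with $Y_x=1$. Hence $X_n\to+\infty$. The last claim follows by letting $n\to\infty$ in the count above.
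\end{proof}

We shall compare $\Delta$ with the operator
\[
Lf(x)\defeg xf''(x)+(1-b(x))f'(x),\qquad b(x)\defeg\frac{xV'(x)}{V(x)}=\sum_{i\ge1}\EE[d_i]\frac{x}{x+i}.
\]
The functions $b$ and $xb'$ are bounded, and $b(x)\to\delta$. Consequently, if $\delta\ge1$ and $p>\delta$,
\begin{equation}\label{potter}
c\,(y/x)^{1/2}\le V(y)/V(x)\le C\,(y/x)^p\qquad\text{for }1\le x\le y.
\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to line. We write $I_m\defeg[2^m,2^{m+1})\cap\Z$ for $m\ge0$, and
\[
\|f\|_k\defeg\sup_{x\in[k/2,3k],\,x\ge1}\ \sum_{j=0}^3k^j|f^{(j)}(x)|.
\]
The next lemma is valid for any value of $\delta$. It is proved in Section \ref{secstep}.

\begin{lemm}\label{step}
There is a positive function $\eps$ with $\sum_m\max_{I_m}\eps<\infty$ such that the following holds. Let $k\ge1$, and let $f\ge0$ be nondecreasing on $[1,\infty)$ and of class $C^3$ on $[k/2,3k]\cap[1,\infty)$. Then, with constants independent of $f$ and $k$,
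\begin{enumerate}
\item[\textup{(a)}] $\P\{\Phi(k)>3k\}\le C\eps(k)/k$;
\item[\textup{(b)}] $\Delta f(k)=Lf(k)+\E[f(\Phi(k))\ind{\Phi(k)>3k}]+\mathcal O\big(\eps(k)\|f\|_k/k\big)$;
\item[\textup{(c)}] $\EE[(Q_0f(k)-f(k))^2]\le C\eps(k)\|f\|_k^2/k+2\E[f(\Phi(k))^2\ind{\Phi(k)>3k}]$;
\item[\textup{(d)}] $\E[\Phi(k)]$ is finite, and $\E[\Phi(k)]-k\to1-\delta$ as $k\to\infty$.
\end{enumerate}
\end{lemm}

Most of our test functions have the form $f(x)=\int_1^x\psi(y)V(y)\,dy/y$ with $\psi\ge0$. For such a function, differentiation gives
\begin{equation}\label{form}
Lf=V\psi',\qquad\|f\|_k\le f(3k)+CV(k)\sup_{x\in[k/2,3k],\,x\ge1}\big(\psi+x|\psi'|+x^2|\psi''|\big).
\end{equation}
The choice $\psi=1$ gives the scale function $W(x)\defeg\int_1^xV(y)\,dy/y$. It satisfies $LW=0$ and, when $\delta\ge1$, $W\sim V/\delta$. Finally, set
\[
\rho(k)\defeg\eps(k)V(k)/k+J(k).
\]
By (b), for any function $f$ as in the lemma,
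\begin{equation}\label{err}
\text{if $f\le KV$ and $\|f\|_k\le KV(k)$, then}\quad|\Delta f(k)-Lf(k)|\le CK\rho(k).
\end{equation}

\section{Excursions of $Z$}

Except in Remark \ref{remdelta}, we assume from now on that $\delta\ge1$. Let
\[
\sigma\defeg\inf\{j\ge1,\ Z_j=1\},\quad\tau_h\defeg\inf\{j\ge0,\ Z_j\ge h\},\quad G(f)\defeg\E_1\Big[\sum_{j<\sigma}f(Z_j)\Big].
\]
The measure $G$ is finite on finite sets, because $Q(k,1)>0$. In the positive recurrent case, $\pi=G/\E_1[\sigma]$. This section is mainly devoted to the following result.

\begin{prop}\label{green}
Suppose either that \textup{(H3)} holds, or that $Z$ is recurrent and $G(J)<\infty$. Then both of these properties hold. Moreover $G(\rho)<\infty$, $0<G(\Delta W)<\infty$, and
\[
c\,\frac{2^m}{V(2^m)}\le G(I_m)\le C\,\frac{2^m}{V(2^m)}\qquad\text{for all large }m.
\]
\end{prop}

We begin with two lemmas.

\begin{lemm}\label{dyadic}
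If \textup{(H3)} holds, then $\sum_m\max_{k\in I_m}kJ(k)/V(k)<\infty$. Conversely, \textup{(H3)} holds if $\sum_{m\ge m_0}\min_{k\in I_m}kJ(k)/V(k)<\infty$ for some $m_0$.
\end{lemm}

\begin{proof}
Let $k\in I_m$ and $k'\in I_{m+1}$. On $\{3k<\Phi(k)\le12k\}$, we have $V(\Phi(k))\le CV(k)$. On $\{\Phi(k)>12k\}$, we have $\Phi(k')\ge\Phi(k)>3k'$. By (\ref{potter}) and Lemma \ref{step}(a),
\[
\frac{kJ(k)}{V(k)}\le C\eps(k)+C\,\frac{k'J(k')}{V(k')}.
\]
Both claims follow by maximizing over $k$, minimizing over $k'$ and summing over $m$.
\end{proof}

\begin{lemm}\label{lyap}
There exist $k_0\ge2$ and smooth increasing functions $W_-\le W\le W_+$, vanishing at $1$, with $W_\pm'\sim W'$, $\|W_\pm\|_k\le CV(k)$ and $LW_+\le0$, such that for $k\ge k_0$,
\[
\Delta W_+(k)\le CJ(k),\qquad\Delta W_-(k)\ge\E\big[W_-(\Phi(k))\ind{\Phi(k)>3k}\big].
\]
Under \textup{(H3)}, we may also require that $\Delta W_+(k)\le0$ for $k\ge k_0$. The bound for $W_-$ remains true for $k_0\le k<h$ if $W_-$ is replaced on both sides by $W_-\wedge W_-(3h)$.
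\end{lemm}

\begin{proof}
Let $\eps_m$ be the maximum over $I_m$ of $\eps(k)+kJ(k)/V(k)$ if (H3) holds, and of $\eps(k)$ otherwise. In both cases $\sum\eps_m<\infty$. For a constant $K$, set
\[
\eta(x)\defeg K\sum_{m\ge0}\eps_m\frac{2^m}{2^m+x},\qquad W_\pm(x)\defeg\int_1^xe^{\pm\eta(y)}\frac{V(y)}y\,dy.
\]
Then $x|\eta'|+x^2|\eta''|\le3\eta\to0$ at infinity, and $-k\eta'(k)\ge\frac29K\eps_m$ on $I_m$. By (\ref{form}), $LW_\pm=\pm\eta'e^{\pm\eta}V$. Hence, for large $k\in I_m$,
\[
\mp LW_\pm(k)\ge\tfrac19K\eps_mV(k)/k.
\]
For large $k$ we also have $\|W_\pm\|_k\le C_0V(k)$, and $W_\pm\le C_0V$ on $[k,\infty)$, where $C_0$ does not depend on $K$. All the claims now follow from Lemma \ref{step}(b), once $K$ is chosen large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{green}]
Under (H3), $W_+$ tends to infinity and is superharmonic outside a finite set, so $Z$ is recurrent. Under either assumption, Lemma \ref{lyap} gives $G((\Delta W_+)^+)<\infty$. Let $f$ be bounded with $f(1)=0$. Stopping $Z$ at $\sigma\wedge n$ and letting $n\to\infty$, we get
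\begin{equation}\label{dynkin}
G((\Delta f)^-)=G((\Delta f)^+)\qquad\text{whenever the right-hand side is finite.}
\end{equation}

\emph{Upper bound.} Let $h=2^m$ and $f=1-\exp(-W_+/V(h))$. By concavity, $(\Delta f)^+\le(\Delta W_+)^+/V(h)$. For $k\in I_m$ we have $\|f\|_k\le C$ and, since $LW_+\le0$,
\[
Lf(k)\le-k\big(W_+'(k)/V(h)\big)^2e^{-W_+(k)/V(h)}\le-c/h.
\]
Lemma \ref{step}(a,b) then gives $\Delta f\le-c/(2h)$ on $I_m$ for large $m$. So (\ref{dynkin}) yields $G(I_m)\le Ch/V(h)$. It follows that $G(\rho)<\infty$, where under (H3) we use Lemma \ref{dyadic}. In particular $G(J)<\infty$, and $G(|\Delta W|)<\infty$ by (\ref{err}).

\emph{Positivity of $G(\Delta W)$.} By dominated convergence,
\[
G(\Delta W)=\lim_{h\to\infty}\E_1\Big[\sum_{j<\sigma\wedge\tau_h}\Delta W(Z_j)\Big]=\lim_{h\to\infty}\E_1\big[W(Z_{\tau_h})\ind{\tau_h<\sigma}\big].
\]
Fix $k>k_0$ with $Q(1,k)>0$, and let $h>k$. The process $W_-(Z_j)$ is a submartingale until $Z$ leaves $[k_0,h)$. Therefore
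\[
W_-(k)\le W_-(k_0)+\E_k\big[W(Z_{\tau_h})\ind{\tau_h<\sigma}\big],
\]
and $G(\Delta W)\ge Q(1,k)(W_-(k)-W_-(k_0))>0$.

\emph{Lower bound.} Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $f_h(x)=\int_1^x\chi(y/h)V(y)\,dy/y$. By (\ref{form}) and (\ref{err}), $|\Delta f_h-Lf_h|\le C\rho$ uniformly in $h$. Moreover $\Delta f_h-Lf_h\to\Delta W$ pointwise. Since $G(\Delta f_h)=0$ by (\ref{dynkin}), we obtain
\[
\frac1h\sum_kG(\{k\})\,V(k)\,|\chi'(k/h)|=-G(Lf_h)\underset{h\to\infty}{\longrightarrow}G(\Delta W)>0.
\]
Taking $h=2^m$ gives the lower bound. Together with $G(J)<\infty$ and Lemma \ref{dyadic}, this bound implies (H3).
\end{proof}

Without (H3), large excursions are much more frequent. Let $\mathcal A\defeg\sum_{j<\sigma}Z_j$.

\begin{prop}\label{heavy}
If $Z$ is recurrent and \textup{(H3)} fails, then $V(y)\,\P_1\{\mathcal A>y^2\}\to\infty$ as $y\to\infty$.
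\end{prop}

\begin{proof}
By Proposition \ref{green}, $G(J)=\infty$. Let $f=W_-\wedge W_-(3h)$. Lemma \ref{lyap} gives, for $k<h$,
\[
\Delta f(k)\ge\E\big[f(\Phi(k))\ind{\Phi(k)>3k}\big]-W_-(k_0)\ind{k<k_0}.
\]
Since $W_-\ge cV$ on $[3,\infty)$, monotone convergence shows that
\begin{equation}\label{reach}
W_-(3h)\,\P_1\{\tau_h<\sigma\}\ge\E_1\Big[\sum_{j<\sigma\wedge\tau_h}\Delta f(Z_j)\Big]\underset{h\to\infty}{\longrightarrow}\infty.
\end{equation}
Now take $f(x)=1-\chi(2x/h)$, which vanishes for $x\le h/2$ and equals $1$ for $x\ge h$. Lemma \ref{step}(b) gives $\Delta f\ge-C/h$ everywhere. By optional stopping, there is $c_1>0$ such that, for all large $h$ and all $k\ge h$,
\begin{equation}\label{stay}
\P_k\{Z_j>h/2\text{ for all }j\le c_1h\}\ge\tfrac12.
\end{equation}
Thus $\P_1\{\mathcal A>c_1h^2/2\}\ge\frac12\P_1\{\tau_h<\sigma\}$, and the result follows from (\ref{reach}).
\end{proof}

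\begin{rema}\label{remdelta}\upshape
The following two facts do not require (H3). If $\delta>1$, then $Z$ is positive recurrent, by Lemma \ref{step}(d) and Foster's criterion. If $\delta<1$, it is not. Indeed, pick $\beta\in(\delta\vee0,1)$. Since $Lx^\beta=\beta(\beta-b(x))x^{\beta-1}$, the function $(x\wedge3h)^\beta$ is subharmonic on $[k_1,h)$ for some $k_1$ independent of $h$. Optional stopping gives $\P_1\{\tau_h<\sigma\}\ge ch^{-\beta}$. Estimate (\ref{stay}) holds for every $\delta$, so $\P_1\{\sigma>c_1h\}\ge ch^{-\beta}/2$ and $\E_1[\sigma]=\infty$.
\end{rema}

\section{Total progeny in a fixed environment}

In this section we assume (H3) and $\sum1/V(k)<\infty=\sum k/V(k)$. Then $1\le\delta\le2$, and we put $\nu\defeg\delta/2$. By Proposition \ref{green}, $Z$ is positive recurrent, $\pi(\rho)<\infty$ and $\pi(\Delta W)>0$. Let
\[
S_t\defeg\sum_{1\le x\le t}Y_x,\qquad\ell(x)\defeg\int_1^x\frac{y\,dy}{V(y)},\qquad a(u)\defeg\frac u{\ell(\sqrt u)}.
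\]
The function $\ell$ tends to infinity. By Karamata's theorem \cite{BGT}, it is regularly varying with index $2-\delta$. So $a$ is regularly varying with index $\nu$, and $a(n)\sim a_n$. Our goal is the following.

\begin{prop}\label{progeny}
There is $\gamma>0$ such that, for $\PP$-almost every $\omega$, the finite-dimensional laws of $(S_{ta_n}/n,\,t\ge0)$ under $P_\omega$ converge to those of $(\mathcal S_\nu(\gamma t),\,t\ge0)$.
\end{prop}

Let $K_\nu$ be the modified Bessel function of the second kind, and let
\[
\phi(y)\defeg2^{1-\nu}\Gamma(\nu)^{-1}y^\nu K_\nu(y).
\]
If $b$ were constant, $1-\phi(\sqrt\lambda x)$ would be the natural test function, as in \cite{BS2}. We use instead, for $\lambda>0$ and $x\ge1$,
\[
g(x)\defeg\int_1^x\psi(y)\frac{V(y)}y\,dy,\qquad\psi(x)\defeg\lambda\int_x^\infty\frac{z\,\phi(\sqrt\lambda z)}{V(z)}\,dz,\qquad\Lambda\defeg\psi(1).
\]
All three depend on $\lambda$. The following estimates are proved in Section \ref{secbessel}.

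\begin{lemm}\label{test}
As $\lambda\to0^+$,
\begin{enumerate}
\item[\textup{(a)}] $\sup_{x\ge1}|1-g(x)-\phi(\sqrt\lambda x)|\to0$;
\item[\textup{(b)}] $\Lambda\sim\kappa/a(1/\lambda)$, where $\kappa\defeg\int_0^\infty y^{2-\delta}|\phi'(y)|\,dy$;
\item[\textup{(c)}] $\|g\|_k\le C\min(1,\Lambda V(k))$ for all $k\ge1$;
\item[\textup{(d)}] $\Delta g(k)=-\lambda k\phi(\sqrt\lambda k)+\Lambda r_\lambda(k)$, where $|r_\lambda|\le C\rho$ and $r_\lambda\to\Delta W$ pointwise.
\end{enumerate}
\end{lemm}

We set $\gamma\defeg\kappa\,\pi(\Delta W)$. The main step is to treat one block of sites along a geometric sequence of scales.

\begin{lemm}\label{block}
Fix $q>1$, $\theta>0$ and $0\le s<t$. Let $\lambda=\theta q^{-m}$, $x_0=\lfloor sa(q^m)\rfloor$ and $x_1=\lfloor ta(q^m)\rfloor$. Let $H_m$ be a $[0,1]$-valued measurable function of $(Y_x,\,x>x_1)$. Then, $\PP$-almost surely,
\[
E_\omega\big[H_me^{-\lambda(S_{x_1}-S_{x_0})}\big]-e^{-\gamma(t-s)\theta^\nu}E_\omega[H_m]\underset{m\to\infty}{\longrightarrow}0.
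\]
\end{lemm}

\begin{proof}
All terms $o(1)$ below tend to $0$ as $m\to\infty$, for almost every $\omega$, uniformly in the sites involved. By Lemma \ref{test}(b), $\Lambda x_1\to\kappa\theta^\nu t$. We use the ergodic theorem in two forms. If $f$ is $\pi$-integrable, then $E_\omega[f(Y_x)]$ is a stationary ergodic sequence under $\PP$, so
\begin{equation}\label{erg1}
\max_{y\le2x_1}\Big|\Lambda\sum_{x=1}^y\big(E_\omega[f(Y_x)]-\pi(f)\big)\Big|=o(1).
\end{equation}
If $f$ is bounded, the ergodic theorem under $\P$ and bounded convergence under $P_\omega$ give
\begin{equation}\label{erg2}
E_\omega\Big[\max_{y\le x_1}\Big|\Lambda\sum_{x=1}^y\big(f(Y_x)-\pi(f)\big)\Big|\Big]=o(1).
\end{equation}

\emph{Step 1: replacing $Q_x$ by $Q$.} For each $m$ and $x$, let $v_x$ be a $[0,1]$-valued function of $(Y_y,\,y>x)$, and put
\[
\mathcal N_y\defeg\sum_{x=y}^{2x_1-1}v_x\,(Q_x-Q)g(Y_{x+1}).
\]
The stack $\omega_x$ is independent of the stacks and coins to its right. Hence, under $\P$, $\mathcal N_y$ is a martingale as $y$ decreases. Let $\Gamma_m(k)$ be the variance of $Q_0g(k)$. Doob's inequality gives
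\[
\E\Big[\max_{0\le y<2x_1}\mathcal N_y^2\Big]\le8x_1\pi(\Gamma_m)\le C\Lambda^{-1}\pi(\Gamma_m).
\]
By Lemmas \ref{step}(c) and \ref{test}(c),
\[
\Gamma_m(k)\le C\frac{\eps(k)}k\min(1,\Lambda V(k))^2+C\,\E\big[\min(1,\Lambda V(\Phi(k)))^2\ind{\Phi(k)>3k}\big].
\]
The ratio of two successive values of $\Lambda$ tends to $q^{-\nu}<1$. Summing two geometric series, we get $\sum_m\Lambda^{-1}\min(1,\Lambda z)^2\le Cz$ for all $z>0$, where $m$ ranges over the large integers. Therefore
\[
\sum_m\Lambda^{-1}\pi(\Gamma_m)\le C\pi(\rho)<\infty,
\]
and so $E_\omega[\max_y\mathcal N_y^2]=o(1)$. Now $E_\omega[v_xg(Y_x)]=E_\omega[v_xQ_xg(Y_{x+1})]$. With Lemma \ref{test}(d), we obtain, for $0\le y\le z\le2x_1$,
\begin{multline}\label{key}
\sum_{x=y}^{z-1}E_\omega\big[v_x(g(Y_x)-g(Y_{x+1}))\big]\\
=\sum_{x=y}^{z-1}E_\omega\Big[v_x\Big(\Lambda r_\lambda(Y_{x+1})-\lambda Y_{x+1}\phi(\sqrt\lambda Y_{x+1})\Big)\Big]+o(1).
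\end{multline}

\emph{Step 2: boundary terms.} Taking $v_x=1$ in (\ref{key}) gives
\[
E_\omega[g(Y_y)]\le E_\omega[g(Y_z)]+C\Lambda\sum_{y<x\le z}E_\omega[\rho(Y_x)]+o(1).
\]
Let $y\le x_1$ and $\epsilon\in(0,1)$, and average over $z\in(y,y+\epsilon x_1]$. By (\ref{erg1}), the second term on the right is at most $C\epsilon+o(1)$. For each integer $K$, we have $g(k)\le\Lambda W(K)+C\ind{k>K}$. So, by (\ref{erg1}) again, the average of the first term is at most $C\pi((K,\infty))+o(1)$. As $\epsilon$ and $K$ are arbitrary,
\begin{equation}\label{bdry}
\max_{0\le y\le x_1}E_\omega[g(Y_y)]=o(1).
\end{equation}

\emph{Step 3: exponential weights.} For $0\le x\le x_1$, let $w_x\defeg H_me^{-\lambda(S_{x_1}-S_x)}$. This is a function of $(Y_y,\,y>x)$, it is nondecreasing in $x$, and $w_{x+1}-w_x=w_x(e^{\lambda Y_{x+1}}-1)$. We sum the identity
\begin{multline*}
w_{x+1}(1-g(Y_{x+1}))-w_x(1-g(Y_x))\\
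=(w_{x+1}-w_x)(1-g(Y_{x+1}))+w_x(g(Y_x)-g(Y_{x+1}))
\end{multline*}
over $y\le x<x_1$, and we apply (\ref{key}) with $v_x=w_x$ (and $v_x=0$ for $x>x_1$). Writing $\bar w_y\defeg E_\omega[w_y]$ and using (\ref{bdry}), we get
\[
\bar w_{x_1}-\bar w_y=\sum_{x=y}^{x_1-1}E_\omega\big[\Lambda w_xr_\lambda(Y_{x+1})+(w_{x+1}-w_x)B(Y_{x+1})\big]+o(1),
\]
where
\[
B(k)\defeg1-g(k)-\frac{\lambda k}{e^{\lambda k}-1}\phi(\sqrt\lambda k).
\]
By Lemma \ref{test}(a) and the bound $\lambda k\phi(\sqrt\lambda k)\le C\sqrt\lambda$, the function $B$ tends to $0$ uniformly. Since $\sum_x(w_{x+1}-w_x)\le1$, its total contribution is $o(1)$.

\emph{Step 4: averaging.} Let $r^K(k)\defeg\Delta W(k)\ind{k\le K}$. By Lemma \ref{test}(d), $|r_\lambda(k)-r^K(k)|\le C\rho(k)\ind{k>K}+o(1)$. By (\ref{erg1}), replacing $r_\lambda$ by $r^K$ costs at most $C\pi(\rho\mathbf 1_{(K,\infty)})+o(1)$. Next, $w$ is monotone with values in $[0,1]$. Summation by parts and (\ref{erg2}) therefore allow us to replace $r^K(Y_{x+1})$ by $\pi(r^K)$, at a cost $o(1)$. Letting $K\to\infty$, we arrive at
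\[
\bar w_y=\bar w_{x_1}-\Lambda\pi(\Delta W)\sum_{x=y}^{x_1-1}\bar w_x+o(1),\qquad0\le y\le x_1.
\]
As $\Lambda x_1$ is bounded, the discrete Gronwall lemma gives
\[
\bar w_{x_0}=\bar w_{x_1}\big(1+\Lambda\pi(\Delta W)\big)^{-(x_1-x_0)}+o(1).
\]
The lemma follows, because $\Lambda\pi(\Delta W)(x_1-x_0)\to\gamma(t-s)\theta^\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{progeny}]
Let $q>1$, $0=t_0<\dots<t_j$ and $\theta_1,\dots,\theta_j>0$ be rational. Apply Lemma \ref{block} to each of the $j$ blocks, taking for $H_m$ the contribution of the blocks to its right. Outside a single null set of environments, for all such parameters and with $u=q^m$,
\[
E_\omega\Big[\exp\Big(-\sum_{i=1}^j\theta_i\frac{S_{t_ia(u)}-S_{t_{i-1}a(u)}}u\Big)\Big]\underset{m\to\infty}{\longrightarrow}\exp\Big(-\gamma\sum_{i=1}^j(t_i-t_{i-1})\theta_i^\nu\Big).
\]
This is the required convergence along $(q^m)$ and at rational times. If $q^m\le n<q^{m+1}$ and $m$ is large, regular variation gives $q^{-1}a(q^m)\le a_n\le q^2a(q^m)$. So, for rationals $t'\le t/q$ and $t''\ge q^2t$,
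\[
\frac1q\,\frac{S_{t'a(q^m)}}{q^m}\le\frac{S_{ta_n}}n\le\frac{S_{t''a(q^m)}}{q^m}.
\]
We use these bounds in the joint Laplace transforms and let $q\downarrow1$, $t'\to t$ and $t''\to t$. Since $\mathcal S_\nu$ is continuous in probability, the proposition follows.
\end{proof}

\section{Technical estimates}

\subsection{Proof of Lemma \ref{step}}\label{secstep}

Fix the stack $\omega_0$. Let $b_\omega(k)\defeg\sum_id_i\,k/(k+i)$, and let $L_\omega$ be defined as $L$, with $b_\omega$ in place of $b$. Set
\[
\eps_\omega(k)\defeg\frac{1+D}{\sqrt k}+D\min\Big(\frac kD,\frac Dk\Big)+\sum_{i\ge1}|d_i|\min\Big(\frac ki,\frac ik\Big),\qquad\eps(k)\defeg\EE[\eps_\omega(k)].
\]
We have $\sum_m\min(2^m/z,z/2^m)\le C$ for all $z>0$. Hence $\sum_m\max_{I_m}\eps\le C\,\EE[1+D]<\infty$.

Let $N$ be the index of the $k$-th success and let $\zeta\defeg\Phi(k)-k$. Put
\[
A_n\defeg\sum_{i\le n}d_i,\qquad U_n\defeg\sum_{i\le n}(2\xi_0(i)-1)-A_n.
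\]
Then $U$ is a $P_\omega$-martingale, $|A_n|\le D$, and
\[
N=2k-1+\zeta,\qquad\zeta=1-A_N-U_N,\qquad\{N>n\}=\{U_n+A_n<2k-n\}.
\]
By Hoeffding's inequality, $N$ has exponential tails under $P_\omega$. Optional stopping, used as in \cite{L}, gives
\begin{equation}\label{wald}
\begin{gathered}
E_\omega[\zeta]=1-E_\omega[A_N],\qquad|E_\omega[N]-2k|\le D,\\
E_\omega[U_N^2]=E_\omega\Big[\sum_{i\le N}(1-d_i^2)\Big]=2k+\mathcal O(D).
\end{gathered}
\end{equation}
As $N\ge k$, assertion (d) follows by dominated convergence. For the other assertions, we first show that
\begin{equation}\label{qstep}
\big|Q_0f(k)-f(k)-L_\omega f(k)-E_\omega[f(\Phi(k))\ind{\Phi(k)>3k}]\big|\le C\eps_\omega(k)\frac{\|f\|_k}k.
\end{equation}

\emph{Case 1: $D>k/8$ or $k<16$.} Here $\eps_\omega(k)\ge k/64$. Since $|d_i|\le1$, we also have $|b_\omega(k)|\le k+\eps_\omega(k)$. Moreover $0\le f\le\|f\|_k$ on $[1,3k]$. So the left-hand side of (\ref{qstep}) is at most $C\|f\|_k(1+|b_\omega(k)|/k)$, which is enough.

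\emph{Case 2: $D\le k/8$ and $k\ge16$.} Hoeffding's inequality, applied at the times $\lceil2k+D+t\rceil$ and $\lfloor2k-D-t\rfloor$, gives
\[
P_\omega\{|\zeta|\ge D+2+t\}\le2e^{-ct^2/(k+t)}\qquad\text{for }t\ge0.
\]
Consequently,
\begin{equation}\label{tails}
E_\omega\big[(1+\zeta^2)\ind{|\zeta|>k/2}\big]\le Ce^{-ck},\qquad E_\omega[|\zeta|^3]\le C(k^{3/2}+D^3)\le Ck^2\eps_\omega(k).
\end{equation}
We have $P_\omega\{N\ge i\}=1$ for $i\le k$, and $P_\omega\{N\ge i\}\le3k/i$ by Markov's inequality. So (\ref{wald}) yields
\begin{gather*}
|E_\omega[\zeta]-1+b_\omega(k)|\le\sum_i|d_i|\,\Big|P_\omega\{N\ge i\}-\frac k{k+i}\Big|\le3\eps_\omega(k),\\
|E_\omega[\zeta^2]-2k|\le C\big((1+D)\sqrt k+D^2\big)\le Ck\eps_\omega(k).
\end{gather*}
We expand $f(k+\zeta)$ to second order on $\{|\zeta|\le k/2\}$, with a remainder bounded by $\|f\|_k|\zeta|^3/k^3$, and we use (\ref{tails}) on the complement. This proves (\ref{qstep}).

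Averaging (\ref{qstep}) over the stack gives (b). By (\ref{tails}),
\begin{equation}\label{jump}
P_\omega\{\Phi(k)>3k\}\le\ind{D>k/8}+Ce^{-ck},
\end{equation}
which gives (a). Finally, we claim that
\[
|Q_0f(k)-f(k)|\le C\|f\|_k\min\Big(1,\frac{1+D}k\Big)+E_\omega\big[f(\Phi(k))\ind{\Phi(k)>3k}\big].
\]
This is trivial in Case 1. In Case 2 it follows from (\ref{qstep}), since $\eps_\omega(k)+|b_\omega(k)|\le C(1+D)$. As $\min(1,(1+D)/k)^2\le C\eps_\omega(k)/k$, squaring and applying Jensen's inequality gives (c).\qed

\subsection{Proof of Lemma \ref{test}}\label{secbessel}

We use standard properties of $K_\nu$ for $\nu\in[\frac12,1]$, see \cite[Section 5]{Leb}. The function $\phi$ decreases from $1$ to $0$, it satisfies $\phi(y)+|\phi'(y)|\le Ce^{-y/2}$, and it solves $y\phi''+(1-\delta)\phi'=y\phi$. Thus
\[
-\phi'(y)=y^{\delta-1}\int_y^\infty z^{1-\delta}\phi(z)\,dz.
\]
Write $h\defeg\lambda^{-1/2}$.

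(a) For $y\ge1/h$, a change of variables gives
\begin{equation}\label{scaled}
\frac d{dy}\,g(hy)=\frac{V(hy)\psi(hy)}y=\frac1y\int_y^\infty z\phi(z)\frac{V(hy)}{V(hz)}\,dz.
\end{equation}
By (\ref{potter}), this is bounded by the integrable function $Cy^{-1/2}\int_y^\infty z^{1/2}\phi(z)\,dz$. By regular variation, it converges to $-\phi'(y)$. So the convergence holds in $L^1(0,\infty)$, and (a) follows.

(b) Integrating by parts, $\Lambda=\lambda\int_{1/h}^\infty\ell(hy)|\phi'(y)|\,dy$. The ratio $\ell(hy)/\ell(h)$ tends to $y^{2-\delta}$ and is at most $C\max(1,y^2)$. Hence $\Lambda\sim\kappa\lambda\ell(h)=\kappa/a(1/\lambda)$.

(c) We have $g\le C$ by (a), and $V\psi\le C$ by (\ref{scaled}) and (\ref{potter}). Since $\psi\le\Lambda$, we also have $g\le\Lambda W\le C\Lambda V$ and $V\psi\le\Lambda V$. Next, with $y=x/h$,
\[
V(x)\big(x|\psi'(x)|+x^2|\psi''(x)|\big)\le C\big(y^2\phi(y)+y^3|\phi'(y)|\big)\le C\min(1,y^2).
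\]
For $1\le x\le h$ and $h\ge2$, we have $\ell(h)\ge cx^2/V(x)$, so that $\Lambda V(x)\ge cy^2$ by (b). For $x\ge h$, we have $\Lambda V(x)\ge c\Lambda V(h)\ge c$. In both cases $\min(1,y^2)\le C\min(1,\Lambda V(x))$. Now (c) follows from (\ref{form}).

(d) By (\ref{form}), $Lg(x)=-\lambda x\phi(\sqrt\lambda x)$. So $r_\lambda=(\Delta g-Lg)/\Lambda$, and $|r_\lambda|\le C\rho$ by (c) and (\ref{err}). Since $\ell(h)\to\infty$, (b) shows that $\lambda=o(\Lambda)$. Hence $Lg(k)/\Lambda\to0$ for each $k$. Also $0\le\Lambda-\psi(x)\le\lambda\ell(x)$, so $g/\Lambda\to W$ pointwise. As $g/\Lambda\le W$ and $QW(k)<\infty$, dominated convergence gives $r_\lambda(k)\to\Delta W(k)$.\qed

\subsection{A sufficient condition for (H3)}

\begin{lemm}\label{suff}
Let $\delta\ge1$. Suppose that there are a constant $p_0>0$ and an integer $R=R(\omega_0)\ge0$ such that $\omega_0(i)\ge p_0$ for all $i>R$, and $\EE[R^p]<\infty$ for some $p>\delta$. Then \textup{(H3)} holds.
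\end{lemm}

\begin{proof}
Under $P_\omega$, $\Phi(k)$ is stochastically dominated by $1+R$ plus a sum of $k$ independent geometric variables with success probability $p_0$. So $E_\omega[(\Phi(k)/k)^{2p}]\le C(1+R/k)^{2p}$. By (\ref{potter}), the Cauchy--Schwarz inequality under $P_\omega$ and (\ref{jump}),
\begin{align*}
\frac{J(k)}{V(k)}&\le C\,\EE\big[(1+R/k)^p\big(\ind{D>k/8}+e^{-ck}\big)\big]\\
&\le C\big(\PP\{D>k/8\}+e^{-ck}+k^{-p}\EE[R^p]\big).
\end{align*}
This is summable in $k$, by (H1) and because $p>1$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{converse}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{green}, $\E_1[\sigma]=\sum_mG(I_m)$ is finite if and only if $\sum1/V(k)<\infty$. The criterion for transience thus follows from Proposition \ref{link}. Assume from now on that this series converges. By Proposition \ref{green} again, $\mu\defeg\sum_kk\pi(k)$ is finite if and only if $\sum k/V(k)<\infty$.

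Call $x\ge1$ a cut point if $Y_x=1$. Cut points have density $\pi(1)>0$, so the ratio of two consecutive cut points tends to $1$ almost surely. Let $T^-$ be the total number of jumps made within $(-\infty,0]$, which is finite. The walk never goes below a cut point $x$ after time $T_x$. By Proposition \ref{link},
\begin{equation}\label{cut}
T_x=T^-+\sum_{y=1}^x(2Y_y-1)=T^-+2S_x-x.
\end{equation}
Moreover, if $x<x'$ are consecutive cut points and $T_x\le j<T_{x'}$, then
\begin{equation}\label{between}
x\le\inf_{i\ge j}X_i\le X_j\le\sup_{i\le j}X_i<x'.
\end{equation}
Since $S_x/x\to\mu$ almost surely, we get $X_n/n\to1/(2\mu-1)$. This proves the first part of the theorem.

Suppose now that $\mu=\infty$, and let $S^{-1}(s)\defeg\min\{x\ge1,\ S_x>s\}$. By Proposition \ref{progeny}, for almost every $\omega$, under $P_\omega$,
\begin{equation}\label{inverse}
\big(S^{-1}(nt)/a_n,\,t\ge0\big)\overset{\mathrm{law}}{\longrightarrow}\big(\gamma^{-1}\mathcal M_\nu(t),\,t\ge0\big)
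\end{equation}
in the sense of finite-dimensional distributions. These processes are nondecreasing and the limit is continuous. It is standard that the convergence then holds for the locally uniform topology, see \cite{B}.

By (\ref{cut}), $T_x\sim2S_x$ almost surely along cut points. Combining this with (\ref{between}), we see that for each $\epsilon\in(0,1)$, almost surely, for all large $j$,
\[
(1-\epsilon)S^{-1}\big((1-\epsilon)j/2\big)\le\inf_{i\ge j}X_i\le\sup_{i\le j}X_i\le(1+\epsilon)S^{-1}\big((1+\epsilon)j/2\big).
\]
This also holds $P_\omega$-almost surely, for almost every $\omega$. By (\ref{inverse}) and the continuity of $\mathcal M_\nu$, the three rescaled processes of the theorem converge to $\gamma^{-1}\mathcal M_\nu(t/2)$. By scaling, this process has the law of $c\,\mathcal M_\nu(t)$, with $c=2^{-\nu}/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
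By Proposition \ref{link} and Remark \ref{remdelta}, the walk is transient towards $+\infty$ whenever $\delta>1$. Under the assumptions of the theorem, the same two results show that $Z$ is positive recurrent and that $\delta\ge1$. Also $a_n\sim n/\ell(\sqrt n)\to\infty$ and $\ell(\infty)=\infty$. Proposition \ref{heavy} then gives
\[
a_n\,\E_1\big[1-e^{-\mathcal A/n}\big]\ge\frac{a_n}{2n}\,\E_1[\mathcal A\wedge n]=\frac{a_n}n\int_0^{\sqrt n}y\,\P_1\{\mathcal A>y^2\}\,dy\underset{n\to\infty}{\longrightarrow}\infty.
\]
So, for every $\epsilon>0$, the sum of $\lfloor\epsilon a_n\rfloor$ independent copies of $\mathcal A$, divided by $n$, tends to infinity in probability.

Let $m=\lfloor\epsilon a_n\rfloor$. We have $T_m\ge\sum_{x=1}^mY^m_x$, and this sum has the law of $\sum_{j<m}Z_j$ under $\P_1$. With probability tending to $1$, the latter contains at least $m/(2\E_1[\sigma])$ complete excursions. Hence $T_m/n\to\infty$ in probability, and therefore $\P\{\sup_{i\le n}X_i\ge\epsilon a_n\}\to0$. Since $\inf_iX_i>-\infty$ almost surely, the theorem follows.
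\end{proof}

\end{document}
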